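\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}

\title[The Local-Global Conjecture over every imaginary quadratic field]{The Local-Global Conjecture is False for Circle Packings over Every Imaginary Quadratic Field}
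\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Local-Global Conjecture is known to fail for certain Apollonian, octahedral, cubic, square, triangular, and Eisenstein circle packings. Over each imaginary quadratic field, we construct infinitely many superintegral packing types for which every integral packing is a counterexample. We also disprove the conjecture for the hexagonal and rhombic dodecahedral packings, and for infinitely many types in each commensurability class of superintegral polyhedra. In the other direction, we prove that a single sign accounts for all quadratic obstructions in familial packings, and that cuboctahedral packings have no quadratic obstructions.
\end{abstract}

\maketitle

\section{Introduction}

Haag, Kertzer, Rickards, and Stange discovered that quadratic reciprocity can keep all perfect squares out of an integral Apollonian packing, even when no congruence excludes them \cite{HKRS}. This article studies how far the phenomenon extends among integral circle packings.

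An integer is \emph{admissible} for a set of circles if it is congruent to one of their curvatures modulo every positive integer. The Local-Global Conjecture asserts that all sufficiently large admissible integers are curvatures. It was posed for Apollonian packings in \cite{GLMWY}, and extended to packings over arbitrary imaginary quadratic fields by Fuchs, Stange, and Zhang \cite[Conjecture 1.5]{FSZ}. In both settings the exceptions have density zero \cite{BK,FSZ}.

A \emph{packing type} is a M\"obius equivalence class of packings. The conjecture is said to be false for a type if some integral packing of that type violates it. Shi, Shi, Whitehead, Williams-Tracy, and Zhang proved it false for the octahedral, cubic, square, and triangular types \cite{SSWWZ}, and Rickards and Stange added the Eisenstein type \cite{RS2}. Together with the Apollonian type, these involve the fields $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, and $\Q(\sqrt{-3})$. Each of the six types also contains integral packings with no known obstruction. Our main theorem removes the restriction on the field and the restriction on the packing.

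\begin{theorem}\label{Main}
Let $K$ be any imaginary quadratic field. There are infinitely many types of superintegral Kleinian circle packing over $K$ such that \emph{every} primitive integral packing of the type omits infinitely many admissible perfect squares.
\end{theorem}

We next consider the polyhedral packings of \cite{KN} and the tiling packings of \cite{RWYY}. The authors of \cite{SSWWZ} conjecture that the hexagonal type has counterexamples, and they propose studying the superintegral polyhedra. These fall into three commensurability classes, represented by the tetrahedron, the square pyramid, and the cuboctahedron or its dual, the rhombic dodecahedron \cite{ADFKW}.

\begin{theorem}\label{Named}
The Local-Global Conjecture is false for the hexagonal and rhombic dodecahedral packings. It is false for infinitely many polyhedral packing types in each of the three commensurability classes of superintegral polyhedra.
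\end{theorem}

The conjecture in \cite{FSZ} is formulated for a single orbit of circles. For single orbits we can treat whole families of polyhedra. The gluing in the next statement is defined in Section \ref{Poly}.

\begin{theorem}\label{Orbits}
Let $\Pi$ be any polyhedron glued by reflections from tetrahedra, from square pyramids, or from rhombic dodecahedra, and let $v$ be any of its base circles. In some integral packing of type $\Pi$, the orbit of $v$ under the Apollonian group omits infinitely many positive integers which are admissible for that orbit.
\end{theorem}

Say that a set of circles has a \emph{quadratic obstruction} if there are positive integers $d,x_0,M$ such that $dx_0^2$ is admissible, but only finitely many $dx^2$ with $x\equiv x_0 \bmod M$ are curvatures. One may take $d$ squarefree. It is natural to ask whether every superintegral polyhedron admits a packing with such an obstruction. The cuboctahedron, which was left unresolved in \cite{SSWWZ}, shows that the answer is no.

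\begin{theorem}\label{Cuboct}
No integral cuboctahedral packing, and no orbit of the Apollonian group in such a packing, has a quadratic obstruction.
\end{theorem}

This follows from a general necessary and sufficient criterion, Theorem \ref{Criterion}.

Our invariant is a version of the symbol $\chi_2$ of \cite{HKRS,SSWWZ}, built on Sarnak's shifted quadratic forms \cite{Sarnak}. In Section \ref{Inv} we describe its propagation by Hilbert symbols, which removes the need for paths of coprime curvatures. Sections \ref{Hex} and \ref{Poly} prove Theorems \ref{Named} and \ref{Orbits}. Section \ref{Klein} proves Theorem \ref{Main} by showing that the invariant transforms by Kubota's character \cite{Kubota,BMS}. A metaplectic explanation was suggested in \cite{SSWWZ}, and a related transformation law over $\Z$ appears in \cite{RS1}. The packings are obtained by cutting an arithmetic manifold along totally geodesic surfaces, following Kapovich and Kontorovich \cite{KK}. Section \ref{Conv} proves the criterion, using a strong approximation theorem of Cao and Huang \cite{CH}, and Section \ref{Cub} applies it.

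Several questions remain open. We do not decide the Local-Global Conjecture itself for the cuboctahedron, and we do not consider higher-order obstructions. The types in Theorem \ref{Main} are not claimed to be polyhedral. Theorem \ref{Orbits} does not cover polyhedra glued from cuboctahedra, or the more general tilings allowed in \cite{ADFKW}.

\section{Background and Notation}

In inversive coordinates, an oriented circle is a vector $v$ with $\ip vv=1$ in a real quadratic space of signature $(3,1)$. A \emph{tangent pair} $(v,v')$ consists of tangent circles with disjoint interiors. Then $\ip v{v'}=-1$, and $v+v'$ lies on the positive half of the null cone and represents the point of tangency. The reflection in a vector $z$ is $r_z(v)=v-2\ip vz z/\ip zz$. We do not normalize the vectors representing dual circles.

The base and dual circles of a polyhedron $\Pi$ bound the faces of an ideal right-angled polyhedron $\PP(\Pi)\subset\mathbb H^3$. The dual reflections generate the \emph{Apollonian group} $\Gamma$, and the packing is the $\Gamma$-orbit of the base circles. All the face reflections together generate the \emph{supergroup} $W$. More generally, a packing is \emph{Kleinian} if its residual set is the limit set of a geometrically finite group. It is \emph{superintegral} if its curvatures remain integral under repeated reflection in its own circles \cite{KN,KK}.

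In each case the circles will span a finite index subgroup of a lattice $L$ of rank four with rational inner products, and our groups will preserve $L$. Write $\det L\in -D\,\Q^{*2}$. The packing is then said to be \emph{over} $\Q(\sqrt{-D})$. Put $L_p=L\otimes\Z_p$.

A \emph{curvature function} is a surjective linear map $n\colon L\to\Z$ which is isotropic for the dual form and nonnegative on the positive half cone. Each curvature function gives the curvatures of a M\"obius image of the packing, and up to scaling every integral image arises in this way. Scaling affects neither the conjecture nor the existence of quadratic obstructions. The curvatures $a,b$ of a tangent pair satisfy $a+b>0$ unless $a=b=0$.

For a finite set of primes $S$, let $(x,y)_S$ be the product of the Hilbert symbols $(x,y)_p$ for $p\in S$. If $x$ or $y$ is positive, Hilbert reciprocity gives $(x,y)_S=\prod_{p\notin S}(x,y)_p$. We also use the existence theorem \cite[Chapter III, Theorem 4]{Serre}: given $e\in\Q^*$, one can prescribe the symbols $(\lambda,e)$ of some $\lambda\in\Q^*$ at all places, provided that the prescribed signs are locally attainable, are almost all $1$, and have product $1$.

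\section{Quadratic Invariants}\label{Inv}

Let $(v,v')$ be a tangent pair in $L$ with curvatures $a,b$, and put $u=v+v'$. A \emph{frame} for the pair is a basis $(u,m,w)$ of $v^\perp$, over $\Q$ or $\Q_p$, such that
\[
\ip uw=-c,\qquad \ip mm=2c,\qquad \ip um=\ip mw=\ip ww=0
\]
for some $c\ne0$. Frames exist because $u$ is isotropic. The Gram determinant of $(v,u,m,w)$ is $-2c^3$, so $c$ is $2D$ times a square. The null vectors of $v^\perp$ are the multiples of the vectors $u(s,t)=s^2u+stm+t^2w$, and
\begin{equation}\label{Cone}
-\ip{u(s,t)}{u(s',t')}=c(st'-s't)^2.
\end{equation}
The circle $u(s,t)-v$ is tangent to $v$. Its curvature is $Q(s,t)-a$, where
\begin{equation}\label{Form}
Q(s,t)=n(u(s,t))=\rho s^2+\beta st+\gamma t^2,\qquad \rho=a+b,\qquad \beta^2-4\rho\gamma=-2ca^2.
\end{equation}
The last equation says that $n$ is isotropic.

Call an odd prime $p$ \emph{good} if $L_p$ is unimodular, or if $L_p$ is integral, has rank one modulo $p$, and has $\ord_p\det L=3$. Then $v^\perp\cap L_p$ is unimodular after scaling its form by $1$ or $1/p$. If $u\notin pL$, splitting off a hyperbolic plane gives a \emph{$p$-frame}: a frame such that $(v,u,m,w)$ is a basis of $L_p$. It has $\ord_pc\in\{0,1\}$. Throughout, $S$ contains every prime which is not good, and we use only tangent pairs with $v+v'\notin pL$ for $p\notin S$.

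The form $Q$ of a $p$-frame is primitive. Otherwise \eqref{Form} would give $p\mid a$, and $n$ would vanish modulo $p$. So if $p\mid a$, then $Q$ is congruent modulo $p$ to a unit $\varepsilon$ times the square of a linear form. For $a\neq0$ and $p\notin S$, define
\[
\chi_p(v;v')=\res{\varepsilon}{p}^{\ord_pa},\qquad \chi_S(v;v')=\prod_{p\notin S}\chi_p(v;v'),
\]
where $\chi_p=1$ if $p\nmid a$. Obstructions arise because $\chi_S(v;v')=1$ whenever $a=dx^2$ and the prime factors of $d$ lie in $S$. We write $\chi^n_S$ to display the curvature function. For a symmetry $g$ of $L$, we have $\chi_S^{n\circ g}(v;v')=\chi_S^n(gv;gv')$.

\begin{proposition}\label{Node}
The symbol $\chi_p$ does not depend on the $p$-frame. If $(v,v')$ and $(v,v'')$ are tangent pairs and $a=n(v)\ne0$, then
\[
\chi_p(v;v'')=(\tau,a)_p\,\chi_p(v;v'),\qquad \chi_S(v;v'')=(\tau,a)_S\,\chi_S(v;v'),
\]
for a positive rational number $\tau$ independent of $n$. If the points of tangency differ, one may take $\tau=2D(1-\ip{v'}{v''})$. If $v''=u(s,t)-v$ for a rational frame of $(v,v')$ and rational $s,t$, one may take $\tau=1$.
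\end{proposition}

\begin{proof}
Fix a $p$-frame for $(v,v')$. A primitive null vector of $v^\perp\cap L_p$ has the form $\lambda u(s,t)$, with $(s,t)$ primitive and $\lambda$ a unit. Call $\lambda$ modulo squares its class. By \eqref{Cone}, the classes of two nonproportional such vectors $u_1,u_2$ have ratio $-2D\ip{u_1}{u_2}$, which does not involve the frame. Hence all primitive vectors $u''(s,t)$ of a $p$-frame for $(v,v'')$ have the same class as $v+v''$. This class is the stated $\tau$ if the points of tangency differ, and is the ratio of $v+v''$ to $v+v'$ otherwise. So $\varepsilon$ is multiplied by this class. The case $v''=v'$ shows independence of the frame, and reciprocity gives the formula for $\chi_S$.
\end{proof}

\begin{corollary}\label{Dual}
Suppose that $z\in L$ is orthogonal to $v$, that $\ip zz\in D\,\Q^{*2}$, and that $r_z$ preserves $L$. Then $\chi_S^{n\circ r_z}(v;v')=\chi_S^n(v;v')$.
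\end{corollary}

\begin{proof}
Either $r_zv'=v'$, or $2D(1-\ip{v'}{r_zv'})=4D\ip{v'}z^2/\ip zz$ is a nonzero square.
\end{proof}

\begin{proposition}\label{Edge}
If a tangent pair has nonzero curvatures $a,b$, then $\chi_p(v;v')\chi_p(v';v)=(a,b)_p$ for $p\notin S$. Hence
\[
\chi_S(v;v')\,\chi_S(v';v)=(a,b)_S.
\]
\end{proposition}

\begin{proof}
If $(u,m,w)$ is a $p$-frame for $(v,v')$, then $(u,m,w-cv+\frac c2u)$ is one for $(v',v)$. Its form has coefficients $\rho$, $\beta$, and $\gamma+c(b-a)/2$. So the two forms are congruent modulo $p$ if $p$ divides $a$ and $b$. Also $(a,b)_p=(\rho,-ab)_p$, because $a/\rho+b/\rho=1$. Let $\mu=\min(\ord_pa,\ord_pb)$.

If $p\nmid\rho$, the product of the two symbols is $(\rho,ab)_p=(\rho,-ab)_p$.

If $\ord_p\rho>\mu$, then $\ord_pa=\ord_pb$ and the two symbols are equal. Moreover $-ab$ is a square, so $(a,b)_p=1$.

If $\ord_p\rho=\mu>0$, then $p\mid\beta$ and $\gamma$ is a unit. Since $\ord_p(ca^2)>\ord_p\rho$, equation \eqref{Form} shows that $\rho\gamma$ is a square in $\Q_p$. The product of the symbols is $(\gamma,ab)_p=(\gamma,-ab)_p=(\rho,-ab)_p$.
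\end{proof}

We also need to know which integers are admissible. Let $\Gamma$ be a group of symmetries of a packing, and let $\Gamma_v$ be the stabilizer of $v$. Call $S\supseteq\{2,3\}$ \emph{large} for the tangent pair $(v,v')$ if the following hold, and also hold with $v$ and $v'$ exchanged.
\begin{enumerate}
\item Some rational frame is a $p$-frame with $c\in\Z_p^*$ for all $p\notin S$.
\item There is an integer $N$ with prime factors in $S$ such that, for this frame and all coprime $(s,t)\equiv(1,0)\bmod N$, the circle $u(s,t)-v$ lies in the closure of $\Gamma_vv'$ in $L\otimes\widehat\Z$.
\end{enumerate}
Large sets exist if $\Gamma_v$ and $\Gamma_{v'}$ are Fuchsian groups of finite covolume. Indeed, each then contains a finite index subgroup of $\SL(2,\Z)$ acting on $(s,t)$, whose closure in $\SL(2,\widehat\Z)$ is open. Adapting the terminology of \cite{FSZ}, we call the pair \emph{familial} if (2) can be satisfied with $\Gamma_vv'$ in place of its closure. For familial pairs, ``large'' will include this stronger property. Both notions are preserved by enlarging $S$ and by moving the pair by $\Gamma$.

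\begin{lemma}\label{Adm}
If $S$ is large for $(v,v')$ and $b=n(v)\ne0$, then there is an integer $M_0$ with prime factors in $S$ such that every integer $z\equiv b\bmod M_0$ is admissible for $\Gamma v$. In particular, if $d$ is a positive integer and $b$ is $d$ times a square in $\Z_p$ for each $p\in S$, then infinitely many integers $dx^2$, as close to $b$ at $S$ as we wish, are admissible.
\end{lemma}

\begin{proof}
Fix a modulus $M$. Coprime integer pairs can approximate any primitive $p$-adic pairs at finitely many primes. For $p\notin S$, the form $Q$ takes at least three values modulo $p$ on primitive pairs. So some $v_1\in\Gamma_vv'$ has a curvature $a$ such that $a(a+z)$ is prime to every $p\mid M$ outside $S$, while $\rho_1=a+b$ has the same valuations at $S$ as $n(v+v')$.

Let $Q_1$ be the form of $(v_1,v)$. For $p\mid M$ outside $S$ it is unimodular, so it represents the unit $a+z$ over $\Z_p$. For $p\in S$ and a suitable $M_0$ independent of $M$, we have $1+(z-b)/\rho_1=s_p^2$ with $s_p$ a unit congruent to $1$ modulo $N$. Then $Q_1(s_p,0)=a+z$. Thus $Q_1(s,t)-a\equiv z\bmod M$ for some coprime $(s,t)\equiv(1,0)\bmod N$.
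\end{proof}

\begin{lemma}\label{Fam}
In the tetrahedral, square pyramidal, hexagonal, rhombic dodecahedral, and cuboctahedral packings, with the lattices given below, each tangent pair of base circles is familial for the Apollonian group, with $S=\{2,3\}$ and $N=12$.
\end{lemma}

\begin{proof}
The dual circles orthogonal to $v$ bound an ideal polygon, whose vertices are the points where $v$ touches its base neighbors $v_i$. It is a triangle, a regular quadrilateral, or the quadrilateral of the cuboctahedron. In the last case $1-\ip{v_i}{v_j}$ equals $2,4,2,4$ along the sides. Computing cross ratios with \eqref{Cone}, we may choose the frame so that the vertices $s/t$ are respectively
\[
(\infty,0,1),\qquad(\infty,0,\tfrac12,1),\qquad(\infty,0,\tfrac13,\tfrac12).
\]
The orientation preserving parts of the reflection groups are $\Gamma(2)$, $\Gamma(2)\cap\Gamma_0(4)$, and $\Gamma_0(6)$: the side reflections satisfy these congruences, and the covolumes agree. Each contains $\Gamma(12)$.

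For $p\ge5$, the lattice $L_p$ is unimodular. Write $v+v_i=\tau_iu(s_i,t_i)$ at the first three vertices, with $(s_i,t_i)$ coprime and $\tau_1=1$. The numbers $c\tau_i\tau_j(s_it_j-s_jt_i)^2=1-\ip{v_i}{v_j}$ lie in $\{2,3,4,6,12\}$. So $c$ and the $\tau_i$ are $p$-adic units. The frame therefore lies in $L_p$ and has unit Gram determinant.
\end{proof}

\section{Hexagonal Packing}\label{Hex}

In this section and the next, $\chi$ denotes $\chi_{\{2\}}$. Let $\omega=e^{2\pi i/3}$. The base circles of the hexagonal packing have radius $\frac12$ and centers $\zeta\in\Z[\omega]\setminus\sqrt{-3}\,\Z[\omega]$. Give $L=\Z\oplus\Z[\omega]\oplus\Z$ the quadratic form $4|\zeta|^2-12jk-3k^2$ in the coordinates $(j,\zeta,k)$. The base and dual circles are
\[
v_\zeta=\left(\tfrac13(|\zeta|^2-1),\ \zeta,\ 1\right),\qquad z_\eta=\left(\tfrac23|\eta|^2-1,\ 2\eta,\ 2\right)\quad(\eta\in\sqrt{-3}\,\Z[\omega]).
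\]
Indeed, $\ip{v_\zeta}{v_{\zeta'}}=1-2|\zeta-\zeta'|^2$ and $\ip{z_\eta}{v_\zeta}=4-4|\zeta-\eta|^2$. We have $\det L=-432$ and $D=3$. All odd primes are good, and the sum of two base circles is primitive at odd primes.

\begin{theorem}\label{HexThm}
The hexagonal packing with curvature function $n(j,x+y\omega,k)=52j+8x+20y+25k$ has no square curvatures, although infinitely many squares are admissible.
\end{theorem}

\begin{proof}
The dual form takes the value $\frac1{12}(52^2-4\cdot52\cdot25)+\frac13(8^2+8\cdot20+20^2)=0$ on $n$. The tangent circles $v_{-\omega}$ and $v_{\omega^2}$ have $n$-values $5$ and $-3$, with positive sum. So $n$ is a curvature function.

We have $\ip{z_\eta}{z_\eta}=12$ and $\ip{z_\eta}L\subseteq12\Z$. Hence dual reflections add even multiples of $z_\eta$, and preserve $k$ modulo $4$. As $n\equiv k\bmod4$, every curvature is $1$ modulo $4$, and the signs in Proposition \ref{Edge} are trivial. Two base neighbors of a base circle have inner product $-5$, so $\tau=36$ in Proposition \ref{Node}. Therefore $\chi$ is constant on the tangent pairs in each copy of the base configuration. Adjacent copies share a hexagon of circles, so the constant is the same for all copies. It equals $\chi(v_{-\omega};v_{\omega^2})=\res25=-1$, which excludes squares.

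Finally, $n(v_{1-2\omega})=97\equiv1\bmod24$, so Lemmas \ref{Adm} and \ref{Fam} give infinitely many admissible squares.
\end{proof}

\section{Polyhedral Packings}\label{Poly}

We work with three \emph{seeds}. Each comes with a curvature function $n_0$, a base circle $v_0$, and base circles $v_1,F_1,F_2$ tangent to $v_0$. On $\Z^4$ we use coordinates $(\bx;k)$ and write $n=hk+\by\cdot\bx$.

\smallskip
\noindent\emph{Tetrahedron.} The four base circles are a basis of $L$, and $D=1$. The dual circles are $\sigma-2v$, where $v$ is a base circle and $\sigma$ is the sum of all four. They have norm $4$. Let $n_0$ take the values $73,-15,28,40$.

\smallskip
\noindent\emph{Square pyramid.} Take $L=\Z^4$ with the form $2|\bx|^2-k^2$, so $D=2$. The base circles are the apex $(e_3;1)$ and $(\pm e_1;1)$, $(\pm e_2;1)$. The dual circles are $(\pm1,\pm1,1;2)$ and $(e_3;0)$, of norm $2$. Let $n_0$ have $h=117$ and $\by=(107,77,100)$.

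\smallskip
\noindent\emph{Rhombic dodecahedron.} Take $L=\Z^4$ with the form $3|\bx|^2-2k^2$, so $D=6$. The base circles are $(\pm e_i;1)$, of degree four, and $(\pm1,\pm1,\pm1;2)$, of degree three. The dual circles are $(2\xi;3)$, of norm $6$, where $\xi$ is a permutation of $(\pm1,\pm1,0)$. Let $n_0$ have $h=18$ and $\by=(-1,-1,22)$. Take $v_0=(e_1;1)$, $v_1=(1,-1,1;2)$, and $F_1,F_2=(1,1,\pm1;2)$.

\smallskip
In each case all odd primes are good. The following table records the curvatures, and thereby specifies the marked circles for the first two seeds.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Seed & $v_0$ & $v_1$ & $F_1,F_2$ & A curvature in $\Gamma v_0$ & A curvature in $\Gamma v_1$\\ \hline
Tetrahedron & 73 & 28 & 28, 40 & 73 & not needed\\
Square pyramid & 217 & 194 & 224, 40 & 217 & $2\cdot97$\\
Rhombic dodecahedron & 17 & 58 & 56, 12 & 217 & $2\cdot145$\\ \hline
\end{tabular}
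\end{center}
The last two entries come from reflecting in $(0,-2,2;3)$ and $(-2,-2,0;3)$. The numbers $73,217,97,145$ are $1$ modulo $24$. Put $X(n)=\chi^n(v_0;v_1)$. In the three cases $X(n_0)$ equals $\res{28}{73}$, $\res{194}{217}$, and $\res{58}{17}$, each of which is $-1$.

From now on, $n$ ranges over the orbit of $n_0$ under the supergroup $W$. Since $W$ acts trivially on $L/2L$, each base circle has a fixed parity. For the pyramid, $h,y_1,y_2$ are odd, and the isotropy condition $|\by|^2=2h^2$ gives $4\mid y_3$. For the rhombic dodecahedron, $y_1,y_2$ are odd, and $2|\by|^2=3h^2$ gives $h\equiv y_3\equiv2\bmod4$.

The \emph{state} of $n$ consists of the base curvatures modulo $4$, the odd base curvatures modulo $8$, and, for the rhombic dodecahedron, the curvatures of the degree three circles modulo $8$. Call a quantity \emph{determined} if it depends only on the state of $n$.

\begin{lemma}\label{Link}
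If $v$ is an odd base circle and $(v,v')$ is a fixed tangent pair, then $\chi(v;v')X(n)$ is determined. It equals $1$ if $n(v)\equiv n(v_0)\equiv1\bmod8$.
\end{lemma}

\begin{proof}
Changing $v'$ introduces a sign $(\tau,n(v))_2$. This is determined, and trivial if $n(v)\equiv1\bmod8$. The pyramid has only one odd base circle. The two odd circles of the tetrahedron are tangent, so Proposition \ref{Edge} applies.

In the rhombic dodecahedron, let $b,b'$ be the curvatures of one of $(\pm e_1;1)$ and one of $(\pm e_2;1)$. Their two common neighbors have curvatures $f=b+b'\pm y_3$. At such a neighbor $\tau=36$, so passing through it changes $\chi$ by $(f,bb')_2$. If $b\not\equiv b'\bmod4$, then $f\equiv2\bmod4$ and this sign is determined. Otherwise one of the neighbors has $f\equiv4\bmod8$, and the sign is $1$.
\end{proof}

\begin{proposition}\label{State}
The action of $W$ on curvature functions induces an action on the pairs $(\text{state of }n,\ X(n))$. The dual reflections act trivially. The reflections in $F_1$ and $F_2$ fix the pair belonging to $n_0$.
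\end{proposition}

\begin{proof}
We first check that a dual reflection $r_z$ fixes the state. For the tetrahedron, one curvature $a$ changes by $4(s-a)$, where $s=n(\sigma)/2$ is odd by the Descartes equation. For the pyramid, a triangular face changes each base curvature by $0$ or $4n(z)$, with $n(z)$ even. The square face changes only the apex, by $-2y_3$. For the rhombic dodecahedron, the curvature of $(\bx;k)$ changes by $2(k-\xi\cdot\bx)(3h+2\xi\cdot\by)$. The last factor is even, and is divisible by $4$ if $\xi_3\ne0$. If $\xi_3=0$, the middle factor is even for all base circles except $(\pm e_3;1)$. So the state is fixed in every case.

Every dual reflection, except the one in the square face of the pyramid, fixes an odd base circle. It therefore preserves $X$, by Corollary \ref{Dual} and Lemma \ref{Link}. In the exceptional case, the apex and its image have curvatures $b\equiv b'\bmod8$. Both touch a fixed base circle of curvature $f\equiv2\bmod4$. By Corollary \ref{Dual} and Proposition \ref{Edge}, the change in $\chi$ is $(f,bb')_2=1$.

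Now let $r$ be the reflection in a base circle $F$. The new state is determined, since $n(rv)=n(v)-2\ip vFn(F)$. To see that $X(n\circ r)X(n)$ is determined, it suffices by Lemma \ref{Link} to treat $\chi(rv;rv')\chi(v;v')$ for one odd base circle $v$ and one $v'$.

If $F$ is odd, take $v=F$. Since $r$ fixes $F^\perp$ pointwise, the form $Q$ is unchanged and the sign is $1$.

If $F$ is tangent to an odd base circle $v$, then $rv=v+2F$. So $(v,rv)$ is a tangent pair with sum $2(v+F)$, and its curvatures are odd and determined modulo $8$. Propositions \ref{Node} and \ref{Edge} give a determined sign. If $F=F_i$, $v=v_0$, and $n$ has the state of $n_0$, then $4\mid n(F)$. The state is then fixed, both curvatures are $1$ modulo $8$, and the sign is $1$.

The remaining case is $F=(\pm e_3;1)$ in the rhombic dodecahedron. Here $n\circ r\equiv n\bmod8$. Choose a neighbor $v'$ of $F$ with curvature $f\equiv2\bmod4$, and an odd neighbor $v$ of $v'$ with curvature $b$. Let $f',b'$ be the curvatures of $rv',rv$. Along the chain $v,v',rv',rv$, both middle circles have $\tau=72$, since $\ip v{rv'}=-5$. Write $f'=\theta f$, with $\theta\equiv1\bmod4$ in $\Z_2$. The total sign is
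\[
(b,f)_2(2,f)_2(f,f')_2(2,f')_2(b',f')_2=(f,-1)_2\,(2bf,\theta)_2=(f,-1)_2,
\]
which is determined.
\end{proof}

\begin{corollary}\label{Normal}
Let $\mathcal N$ be the normal closure of the dual reflections in $W$. Then $n_0(\mathcal Nv_0)$ contains no square, and $n_0(\mathcal Nv_1)$ contains no positive integer $2x^2$.
\end{corollary}

\begin{proof}
For $g\in\mathcal N$, we have $n_0(gv_0)\equiv1\bmod8$ and $\chi^{n_0}(gv_0;gv_1)=-1$. If $n_0(gv_1)\ne0$, then also $\chi^{n_0}(gv_1;gv_0)=-1$ by Proposition \ref{Edge}.
\end{proof}

A polyhedron $\Pi$ is \emph{glued by reflections} from a seed $\Pi_0$ if $\PP(\Pi)$ is a finite union of $W$-translates of $\PP(\Pi_0)$, and the base and dual circles of $\Pi$ are $W$-images of base and dual circles of $\Pi_0$, respectively. Its Apollonian group $\Gamma_\Pi$ then lies in $\mathcal N$.

\begin{proof}[Proof of Theorem \ref{Orbits}]
After applying an element of $W$ and a symmetry of the seed, we may assume that $v=v_0$, or that $v=v_1$ and the seed is not the tetrahedron. Put $d=1$ or $d=2$ accordingly. Choose a base circle $v'$ of $\Pi$ tangent to $v$, and a set $S$ which is large for $(v,v')$ and $\Gamma_\Pi$. This choice does not involve a curvature function.

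By the table and Lemmas \ref{Adm} and \ref{Fam}, some $dx^2$ with $x$ prime to $S$ is admissible for the orbit of $v$ under the Apollonian group $\Gamma$ of the seed. So there is $g\in\Gamma$ such that $n_0(gv)$ is $d$ times a nonzero square in $\Z_p$ for every $p\in S$. Give $\Pi$ the curvature function $n_0\circ g$. Lemma \ref{Adm} shows that infinitely many positive integers $dx^2$ are admissible for $\Gamma_\Pi v$. None occurs, by Corollary \ref{Normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Named}]
The hexagonal case is Theorem \ref{HexThm}. Fix a seed $\Pi_0$, and let $g_i$ be the alternating word $r_{F_1}r_{F_2}r_{F_1}\cdots$ of length $i$. The faces of $\PP(\Pi_0)$ belonging to $F_1$ and $F_2$ share no edge. So $\bigcup_{i=0}^jg_i\PP(\Pi_0)$ is a convex ideal right-angled polyhedron. It is $\PP(\Pi_j)$, where $\Pi_j$ is obtained by gluing $j+1$ seeds at vertices as in \cite{KN}. Each $\Pi_j$ is superintegral and commensurable with the seed, and has $v_0$ as a base circle. The Apollonian groups satisfy $\Gamma_{\Pi_j}\subset\Gamma_{\Pi_{j+1}}$.

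Every circle in the packing of $\Pi_j$ has the form $gv$, where $v$ is a base circle of the seed and $g$ is a word in $r_{F_1}$, $r_{F_2}$, and the dual reflections. By Proposition \ref{State} and Lemma \ref{Link}, it has $\chi^{n_0}=-1$ if its curvature is $1$ modulo $8$. So no odd square occurs. By the table and Lemmas \ref{Adm} and \ref{Fam}, infinitely many odd squares are admissible for the subset $\Gamma_{\Pi_0}v_0$. Thus the conjecture is false for each $\Pi_j$, including the rhombic dodecahedron itself.

It remains to distinguish the types. The limit set of $\Gamma_{\Pi_{j+1}}$ is strictly larger than that of $\Gamma_{\Pi_j}$, because it enters the disc at which the last seed was glued. A nonelementary geometrically finite group is of divergence type, and its critical exponent is the Hausdorff dimension of its limit set \cite{Sullivan}. A subgroup of divergence type with a strictly smaller limit set has a strictly smaller critical exponent \cite[Proposition 2]{DOP}. So the residual sets have distinct dimensions.
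\end{proof}

\section{Kleinian Packings}\label{Klein}

Let $K$ have discriminant $\Delta$ and ring of integers $\OO=\Z[\omega]$, where now $\omega-\bar\omega=\sqrt\Delta=i\sqrt{|\Delta|}$. Put $G=\SL(2,\OO)$, with principal congruence subgroups $G(N)$. We represent circles by Hermitian matrices, with quadratic form $-\det$. The real line is $J=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Let $L$ be spanned by the circles $v_g=gJg^*$ for $g\in G$. For $g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$, the diagonal entries of $v_g$ are $2\operatorname{Im}(\bar\alpha\beta)$ and the curvature $2\operatorname{Im}(\bar\gamma\delta)$, and
\begin{equation}\label{Trace}
2\ip J{v_g}=\Tr_{K/\Q}(\alpha\bar\delta-\beta\bar\gamma)\in\Z.
\end{equation}

Fix integral representatives $\fa$ of the ideal classes. A \emph{row} is a pair $r=(x,y)$ generating one of these ideals. Put
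\[
n(r)=\frac{\bar xy-x\bar y}{\sqrt\Delta\,\Nm\fa},\qquad Q_r(s,t)=\frac{|xs+yt|^2}{\Nm\fa}.
\]
By Gauss's lemma, $Q_r$ is a primitive integral form. Its discriminant is $\Delta n(r)^2$. The linear map $n_r(H)=rHr^*/(\sqrt{|\Delta|}\,\Nm\fa)$ satisfies $n_r(v_g)=n(rg)$.

If $\pi$ generates $\fa\otimes\Z_p$, then the formula for $n$ gives $1$ on $(\pi,\lambda\pi\omega)$ for a suitable $\lambda\in\Z_p^*$. By strong approximation, $n(rg)$ therefore takes the value $1$ modulo any integer, and $n_r$ is a curvature function. Every curvature function has this form, because a Hermitian matrix of rank one over $K$ is a rational multiple of $r^*r$ for some row $r$.

Let $N_0=24|\Delta|\prod_\fa\Nm\fa$, and let $S$ be the set of its prime factors. If $n(r)$ is prime to $N_0$, let $\chi(r)$ be the Jacobi symbol $\res{Q_r(s,t)}{|n(r)|}$, for any value $Q_r(s,t)$ prime to $n(r)$. As in Section \ref{Inv}, this is well-defined, and it equals $1$ if $n(r)$ is a square.

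For $x,y\in\OO$ with $x\neq 0$ and no common prime factor outside $S$, define
\[
[y/x]=\prod_{\fp\mid x,\ \fp\nmid N_0}\res y\fp^{\ord_\fp x}.
\]
For $y\neq0$, quadratic reciprocity in $K$ says that $[y/x][x/y]=\{x,y\}$, where $\{x,y\}=\prod_{\fp\mid N_0}(x,y)_\fp$. If $y\in\Z$, then $[y/x]$ is the Jacobi symbol of $y$ modulo the part of $x\bar x$ prime to $S$. We use the following theorem of Kubota and Bass--Milnor--Serre \cite{Kubota,BMS}: if $N$ is a power of $N_0$, then
\[
\kappa\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}=[\gamma/\alpha]
\]
is a surjective homomorphism $G(N)\to\{\pm1\}$. It factors through $SK_1(\OO,N\OO)$, so it is invariant under conjugation by $G$. It is trivial on real matrices, since then $\alpha\bar\alpha$ is a square.

\begin{proposition}\label{Kub}
There is a power $N$ of $N_0$ such that $\chi(rh)=\kappa(h)\chi(r)$ for all $h\in G(N)$ and all rows $r$ with $n(r)$ prime to $N_0$.
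\end{proposition}

\begin{proof}
Write $r=(x,y)$ and $rh=(x',y')$. We have $n(rh)\equiv n(r)$ and $Q_{rh}\equiv Q_r$ modulo $N$. Two nonzero binary quadratic forms have a common nonvanishing point modulo any $p\ge5$. So, replacing $(r,h)$ by $(re,e^{-1}he)$ for some $e\in\SL(2,\Z)$, we may assume that $Q_r(1,0)$ and $Q_{rh}(1,0)$ are prime to $N_0\,n(r)\,n(rh)$.

We first compare $\chi(r)$ with $[y/x]$. Put $n=n(r)$, $\rho=x\bar x$, and $T=x+\bar x$. Since $\bar xy\equiv n\sqrt\Delta\,\Nm\fa\bmod x$, the element $x$ is prime to $\bar xy$ outside $S$, and
\[
[y/x]=[n\Nm\fa/x]\,[\sqrt\Delta/x]\,[\bar x/x].
\]
Reciprocity over $\Q$ and over $K$ gives
\[
[n\Nm\fa/x]=\chi(r)\,(\Nm\fa,n)_S\,(\rho,n\Nm\fa)_S,\qquad[\sqrt\Delta/x]=\{\sqrt\Delta,x\}.
\]
The third factor is the spin of an involution, as studied in \cite{FIMR}. Write $4\rho=T^2-\Delta U^2$ with $U\in\Z$. If a prime $p\notin S$ divides $T$, then $p\nmid\rho$ and $-\Delta\rho$ is a square in $\Q_p$. Hence
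\[
[\bar x/x]=[T/x]=\prod_{p\notin S}(T,-\Delta\rho)_p=(T,-\Delta\rho)_S.
\]
If $T=0$, then $x$ is a unit outside $S$, and we interpret these Hilbert symbols as $1$. With this convention $(T,-\Delta\rho)_p$ is locally constant on $(K\otimes\Q_p)^*$, because $-\Delta\rho$ is a square near $T=0$.

Thus $\chi(r)=[y/x]\Phi(r)$, where $\Phi$ is locally constant on the compact set of pairs in $\prod_{p\in S}(\fa\otimes\Z_p)^2$ for which $\rho/\Nm\fa$ and $n$ are units. The same formula holds for $rh$. Choose $N$ so that $\Phi$ depends only on the pair modulo $N\fa$, for every $\fa$, and so that elements congruent to $1$ modulo $N$ are squares at all $\fp\mid N_0$. It remains to prove that $[y'/x']=[y/x]\kappa(h)$.

Replacing $(r,h)$ by $(re^{-1},eh)$, where $e=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $b\in N\OO$, changes neither side. So we may assume that $y$ is prime to $x'$ outside $S$. In terms of the entries of $h$, we have $x'=x\alpha+y\gamma$ and $\alpha y'-\beta x'=y$. Hence $\alpha,y,x'$ are pairwise coprime outside $S$. Since $\alpha$ and $x'/x$ are squares at all $\fp\mid N_0$, we get
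\begin{gather*}
[\alpha/x']=[x'/\alpha]=[y/\alpha]\,\kappa(h),\\
[y/x']=[x\alpha/y]\{x,y\}=[y/x]\,[y/\alpha].
\end{gather*}
The product of the left sides is $[y'/x']$.
\end{proof}

Fix this $N$, and let $\Lambda_0=\ker\kappa$, a normal subgroup of finite index in $G$. For each row, some coset of $\Lambda_0$ carries an obstruction, but the coset depends on the row. We will put circles from all cosets into one packing, and use an auxiliary prime to prevent one coset from supplying the squares omitted by another.

\begin{lemma}\label{Random}
For every sufficiently large prime $\ell$ inert in $K$, there is a finite set $\Sigma\subset G$ with the following properties.
\begin{enumerate}
\item For distinct $g,g'\in\Sigma$, we have $2\ip{v_g}{v_{g'}}\not\equiv0,\pm1,\pm2\bmod\ell$.
\item For every row $r$ and every coset $C$ of $\Lambda_0$, there is $g\in\Sigma\cap C$ such that $n(rg)$ is a nonzero square modulo $\ell$, and $n(rg)\not\equiv\pm n(rg')\bmod\ell$ for all $g'\in\Sigma\setminus C$.
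\end{enumerate}
\end{lemma}

\begin{proof}
The group $G(N)$ surjects onto $\SL(2,\F_{\ell^2})$, which has no subgroup of index two. So every coset of $\Lambda_0$ surjects as well. From each coset choose $R=\lceil\ell^{1/4}\rceil$ elements, with independent and uniformly random reductions modulo $\ell$. Implied constants below are independent of $\ell$.

Adding $\lambda(\alpha,\beta)$ to the bottom row in \eqref{Trace} adds $\Tr(\bar\lambda(\alpha\bar\beta-\beta\bar\alpha))$. This is uniformly distributed as $\lambda$ varies, unless $\alpha\bar\beta\in\F_\ell$, an event of probability $O(1/\ell)$. So (1) fails with probability $O(R^2/\ell)$.

Now fix $r$ and $C$. For random $g$, the reduction of $rg$ is a uniformly random nonzero vector in $\F_{\ell^2}^2$. Viewing it as a $2\times2$ matrix over $\F_\ell$, we see that $n(rg)$ is a fixed nonzero multiple of its determinant. So each nonzero value has probability $\ell/(\ell^2+1)$. The choices outside $C$ forbid $O(R)$ values. Given those choices, each choice in $C$ succeeds independently with probability at least $\frac13$. Only $C$, $\fa$, and $r\bmod\ell$ matter, so (2) fails with probability $O(\ell^4(2/3)^R)$. Both failure probabilities tend to zero.
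\end{proof}

Put $q=N\ell$ and $\Lambda=\Lambda_0\cap G(\ell)$. Consider the circles $v_{\lambda g}$ with $\lambda\in\Lambda$ and $g\in\Sigma$. By \eqref{Trace}, twice the inner product of two circles in the same $\Lambda$-orbit is $2$ modulo $q$, so they do not cross. By Lemma \ref{Random}(1), circles in different orbits are disjoint. The hyperbolic planes over these circles are therefore pairwise disjoint. They form a locally finite family, since $L$ is discrete.

Let $\Omega$ be a component of their complement in $\mathbb H^3$, and let $\Gamma$ be its stabilizer in $\Lambda$. Let $\mathcal A$ be the set of circles bounding $\Omega$, oriented with their interiors facing away from $\Omega$. Each has the form $\pm v_{\lambda g}$.

\begin{proposition}\label{Cut}
The set $\mathcal A$ is a superintegral Kleinian packing over $K$. For each $g\in\Sigma$, it contains a familial pair $(v_{\lambda g},v')$ with $\lambda\in\Lambda$, for which $S\cup\{\ell\}$ is large.
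\end{proposition}

\begin{proof}
The discs of $\mathcal A$ are disjoint. Their union is dense, because every open subset of the sphere contains a circle from each orbit of the lattice $\Lambda$. The quotient $\Gamma\backslash\overline\Omega$ is obtained by cutting $\Lambda\backslash\mathbb H^3$ along finitely many disjoint totally geodesic surfaces of finite area. It has finite volume and totally geodesic boundary. So $\Gamma$ is geometrically finite, and its limit set is the complement of the open discs; compare \cite{KK}. By \eqref{Trace}, reflections in the circles preserve $L$, which gives superintegrality.

Fix $g\in\Sigma$. Apply $g^{-1}$, which normalizes $\Lambda$, so that $v_g$ becomes $J$. A line in the family meets $J$ at infinity, so it lies in the orbit of $J$ and is parallel to $J$. By the formula for the diagonal entries, the lines in the family are exactly $\R+jq\omega$ for $j\in\Z$. The other circles have bounded radius. Hence the planes over $\R$ and $\R-q\omega$ bound a common component. Translation by $q\omega$ lies in $\Lambda$, so the components on the two sides of the plane over $\R$ are $\Lambda$-equivalent. This holds for every plane in the family, so $\Lambda$ is transitive on components.

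It follows that $\mathcal A$ contains the image under some $\lambda g$ of the tangent pair formed by $\R$ and $\R-q\omega$. That pair has the frame
\[
u(s,t)=q\sqrt{|\Delta|}\begin{pmatrix}s^2&st\\st&t^2\end{pmatrix},\qquad c=q^2|\Delta|/2.
\]
The vectors $u(s,t)$ with $s,t$ coprime lie in $L$, so this is a $p$-frame for $p\nmid q$. The value of $c$ shows that the field is $K$. The stabilizer of $J$ in $\Lambda$ contains $\SL(2,\Z)\cap G(q)$ and preserves the adjacent components. The other line is treated by translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $n_r$ be any curvature function. Choose $g_0\in G$ with $n(rg_0)\equiv1\bmod N$. By Proposition \ref{Kub}, we can multiply $g_0$ by an element of $G(N)$ to arrange that $\chi(rg_0)=-1$. Then every $g$ in the coset $C=g_0\Lambda_0$ has $n(rg)\equiv1\bmod N$ and $\chi(rg)=-1$.

Take $g\in\Sigma\cap C$ as in Lemma \ref{Random}(2), and put $b=n(rg)$. We claim that no curvature of $\mathcal A$ congruent to $b$ modulo $q$ is a square. Such a curvature is $\pm n(r\lambda g')$ with $\lambda\in\Lambda$ and $g'\in\Sigma$. Reduction modulo $\ell$ forces $g'\in C$, and then reduction modulo $N$ forces the plus sign. So $\chi(r\lambda g')=-1$, which proves the claim.

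Every integer congruent to $b$ modulo $q$ is a unit square in $\Z_p$ for all $p\mid q$. By Proposition \ref{Cut} and Lemma \ref{Adm}, infinitely many squares in this class are admissible. The same lemma shows that the curvatures have no common factor. So the functions $n_r$ give exactly the primitive integral packings of this type.

Finally, two distinct circles $v',v''\in\mathcal A$ tangent to a common third circle lie in the same $\Lambda$-orbit, so $1-\ip{v'}{v''}\ge q/2$. The minimum of this quantity is a M\"obius invariant. Letting $\ell$ grow therefore gives infinitely many types.
\end{proof}

\section{Completeness of the Quadratic Invariant}\label{Conv}

We now show that congruences and $\chi_S$ explain every quadratic obstruction in the orbit of a familial pair. We use the following theorem of Cao and Huang \cite[Theorem 1.6]{CH}. Let $F$ be a nondegenerate indefinite rational quadratic form in at least three variables. In any open subvariety of $\Spin(F)$ whose complement has codimension at least two, the rational points are dense in the finite adelic points. With at least four variables, the same holds for the quadric $F=a$, for $a\in\Q^*$.

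\begin{lemma}\label{Quadric}
Let $F(s,t,\dots)$ be such a form in three or four variables. Let $Y$ be the variety given by $F=a$ and $(s,t)\ne(0,0)$, and let $\prod U_p$ be a nonempty open set of finite adelic points of $Y$. In the ternary case, assume that for some odd prime $p_0$ the valuation $\ord_{p_0}(a\det F)$ is odd, and that two points of $U_{p_0}$ differ by a rotation whose spinor norm is a nonsquare unit. Then $\prod U_p$ contains a rational point.
\end{lemma}

\begin{proof}
Only the ternary case needs proof, and we use the classical spinor norm argument. By Hasse--Minkowski there is a rational vector $y_0$ with $F(y_0)=a$. Choose $(y_p)\in\prod U_p$, and write $y_p=g_py_0$ with $g_p\in\SO(F)(\Q_p)$. For almost all $p$, the group $\Spin(F)(\Z_p)$ is transitive on the integral points of the quadric, and we take $g_p$ in its image.

Let $\theta$ be the spinor norm, and put $e=-a\det F$. The spinor norms of the stabilizer of a point are the local norms from $\Q(\sqrt e)$. By the hypothesis at $p_0$, we can arrange that $\prod_p(\theta(g_p),e)_p=1$. So there is a rational $\lambda>0$ with $(\lambda,e)_p=(\theta(g_p),e)_p$ for all $p$. Every positive rational number is a spinor norm \cite[101:8]{OM}, so $\lambda=\theta(g)$ for some $g\in\SO(F)(\Q)$. Replace $y_0$ by $gy_0$, and correct each $g_pg^{-1}$ by an element of the stabilizer. Then $(y_p)$ lies in the adelic orbit of $y_0$ under $\Spin(F)$. Now apply the theorem of Cao and Huang to the preimage of $Y$ in $\Spin(F)$.
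\end{proof}

\begin{proposition}\label{Realize}
Let $(v,v')$ be familial, let $S$ be large, and let $d>0$ have its prime factors in $S$. Suppose that $b=n(v)$ is positive, that $b=dx_p^2$ with $x_p\in\Z_p$ for each $p\in S$, and that $\chi_S(v;v')=1$. Then $dx^2\in n(\Gamma v)$ for infinitely many integers $x$, which may be taken arbitrarily close to $x_p$ for all $p\in S$.
\end{proposition}

\begin{proof}
We first find a suitable neighbor of $v$. Since $\chi_S(v;v')=1$, there is $\lambda\in\Q^*$ with $(\lambda,db)_p=\chi_p(v;v')$ for all $p\notin S$; at $S$ and at infinity, $db$ is a square. Choose a prime $p_0\notin S$ at which $db$ is a unit square. With $Q$ the form of $(v,v')$, consider the quaternary equation
\begin{equation}\label{Four}
Q(s,t)-b=\lambda(X^2-dbY^2).
\end{equation}
For $p\in S$, it has a solution with $(s,t)=(1,0)$, because the right side is isotropic. At $p_0$ it has a solution with $Q(s,t)=b+p_0$. For other $p$, choose a primitive $(s,t)$ with $Q(s,t)-b$ a unit. Then $(Q(s,t)-b,db)_p=\chi_p(v;v')$ by the definition of $\chi_p$, so \eqref{Four} is solvable. For almost all $p$ we can take $X,Y\in\Z_p$.

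Lemma \ref{Quadric} now gives a rational solution with coprime integers $(s,t)\equiv(1,0)\bmod N$, such that $a=Q(s,t)-b$ has $\ord_{p_0}a=1$. This $a$ is the curvature of $v_1=u(s,t)-v\in\Gamma_vv'$. By Propositions \ref{Node} and \ref{Edge}, for $p\notin S$ we have
\begin{equation}\label{Local}
\chi_p(v_1;v)=\chi_p(v;v')(a,b)_p=(a,db)_p(a,b)_p=(a,d)_p.
\end{equation}

Let $Q_1$ be the form of $(v_1,v)$, and consider the ternary equation
\begin{equation}\label{Three}
Q_1(s,t)-dx^2=a.
\end{equation}
We check that it has a solution over each $\Z_p$ with $(s,t)$ primitive. For $p\in S$, take $(1,0,x_p)$. If $p\notin S$ and $p\nmid a$, then $Q_1$ is unimodular and represents $a$. If $p\notin S$ and $p\mid a$, diagonalize $Q_1$ over $\Z_p$ as $\varepsilon s^2+\varepsilon'a^2t^2$, with $\varepsilon,\varepsilon'$ units, and set $t=1$. By \eqref{Local}, either $\varepsilon d$ is a square or $\ord_pa$ is even. In both cases $\varepsilon s^2-dx^2$ represents $a-\varepsilon'a^2$.

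At $p_0$, the form $\varepsilon s^2-dx^2$ is a hyperbolic plane. Its integral rotations have all unit spinor norms and leave $t=1$ unchanged. Also, $a$ times the determinant of the ternary form has valuation $3$. So Lemma \ref{Quadric} gives an integer solution of \eqref{Three} with coprime $(s,t)\equiv(1,0)\bmod N$ and with $x$ close to each $x_p$. Then $dx^2=Q_1(s,t)-a$ is a curvature in $\Gamma_{v_1}v$. We may also require $x$ to be a nonzero multiple of any given prime outside $S$ not dividing $a$, so there are infinitely many $x$.
\end{proof}

\begin{theorem}\label{Criterion}
Let $(v,v')$ be familial, let $d,x_0$ be positive integers, and let $S$ be a large set containing the prime factors of $d$. The following are equivalent.
\begin{enumerate}
\item For every $M$, infinitely many $dx^2$ with $x\equiv x_0\bmod M$ are curvatures in $\Gamma v$.
\item For every $M$, there is $g\in\Gamma$ with $n(gv)>0$, $n(gv)\equiv dx_0^2\bmod M$, and $\chi_S(gv;gv')=1$.
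\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Conversely, given $M$, let $S'$ be the union of $S$ and the prime factors of $M$. By (2) with a larger modulus, we can choose $g$ with $n(gv)>0$, $\chi_S(gv;gv')=1$, and $n(gv)=dx_p^2$ for $p\in S'$, where $x_p\equiv x_0\bmod M$. The valuations of $n(gv)$ at $S'\setminus S$ are even, so $\chi_{S'}(gv;gv')=1$. Apply Proposition \ref{Realize}.
\end{proof}

\section{Cuboctahedral Packing}\label{Cub}

Take $L=\Z^4$ with the form $2|\bx|^2-3k^2$, so $D=6$. The base circles are $(\bx;1)$, where $\bx$ is a permutation of $(\pm1,\pm1,0)$. The dual circles have norm $6$. They are $(3\xi;2)$ with $\xi=\pm e_i$ for the square faces, and $(3\xi;4)$ with $\xi=(\pm1,\pm1,\pm1)$ for the triangular faces. The Apollonian group $\Gamma$ acts trivially on $L/2L$. It thus preserves the span of the base circles, which has index two in $L$.

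A curvature function has the form $n=3hk+\by\cdot\bx$ with $|\by|^2=6h^2$. By surjectivity, after permuting coordinates, $h,y_1,y_2$ are odd and $y_3\equiv2\bmod4$. So the odd base circles are the four circles $(\pm1,\pm1,0;1)$. The square and triangular reflections change the curvature of $(\bx;1)$ by
\begin{equation}\label{Change}
6(2h+\xi\cdot\by)(1-\xi\cdot\bx)\qquad\text{and}\qquad6(4h+\xi\cdot\by)(2-\xi\cdot\bx),
\end{equation}
respectively. The second quantity is divisible by $8$.

\begin{lemma}\label{Flip}
Suppose that no base curvature is zero. Let $S\supseteq\{2,3\}$, and let $T$ be odd and divisible by sufficiently high powers of the odd primes in $S$. There is $g\in\Gamma$ such that replacing $n$ by $n\circ g$ preserves all base curvatures modulo $8T$, and reverses $\chi_S(v;v')$ for every tangent pair of base circles with $v$ odd.
\end{lemma}

\begin{proof}
For $\xi=\pm e_1,\pm e_2$, let $P_\xi$ be the product of the reflections in the square $\xi$ and in an adjacent triangle. It is unipotent with $(P_\xi-1)^3=0$, so $P_\xi^T\equiv1\bmod T$. We compose $n$ successively with $P_{e_1}^T$, $P_{-e_1}^T$, $P_{e_2}^T$, and $P_{-e_2}^T$. Throughout, the base curvatures remain nonzero and keep their square classes at the odd primes of $S$.

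On base curvatures modulo $8$, the step $P_\xi^T$ acts as the reflection in the square $\xi$. By \eqref{Change}, it fixes the two odd curvatures on that square and adds $4$ to the other two. When the squares $\xi$ and $-\xi$ are used in succession, the factors $2h\pm\xi\cdot\by$ in \eqref{Change} are odd numbers $\vartheta,\vartheta'$ with $\vartheta+\vartheta'=4h+10\vartheta\equiv2\bmod4$. So these two steps add $4$ to every base curvature, and all four steps together act trivially modulo $8$.

For signs $i,j$, put $X_{ij}=\chi_S\big((i,j,0;1);(i,0,1;1)\big)$. In Proposition \ref{Node}, two neighbors on a common square give $\tau=48$, and two on a common triangle give $\tau=24$. Passing through $(i,0,1;1)$ or $(0,j,1;1)$ respectively, we find
\[
X_{i+}X_{i-}=(f,3bb')_S,\qquad X_{+j}X_{-j}=(f,3bb')_S\,(6,bb')_S.
\]
In each formula, $b,b'$ are the two odd curvatures and $f$ is the even curvature between them. The factors at odd primes do not change during our steps.

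To evaluate the factors at $2$, put $e=(b+b')/2$. Then $e$ is even, $f=e+y_3$, and $bb'\equiv e^2-1\bmod8$. If $4\mid e$, then $3bb'\equiv5\bmod8$ and $\ord_2f=1$. Otherwise $3bb'\equiv1\bmod8$. In both cases $(f,3bb')_2=(2,3bb')_2$. So the factor at $2$ of $X_{+j}X_{-j}$ is $(2,3)_2(3,bb')_2=1$, and this product never changes. The product $X_{i+}X_{i-}$ changes exactly when $bb'$ changes by $4$ modulo $8$, that is, in the steps $\xi=\pm e_2$.

In each step, both reflections in $P_\xi$ fix one odd circle on the square $\xi$. Its symbol is unchanged, by Corollary \ref{Dual}. Therefore the steps $\pm e_1$ change no $X_{ij}$, the step $e_2$ reverses exactly the two $X_{i-}$, and the step $-e_2$ reverses exactly the two $X_{i+}$. All four are reversed in the end. Proposition \ref{Node} extends this to the other neighbors $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cuboct}]
An integer which is admissible for the packing is admissible for one of its twelve orbits. So suppose that $z=dx_0^2>0$ is admissible for $\Gamma v$, where $v$ is a base circle. Let $S$ consist of the prime factors of $6d$, and let $v'$ be a base neighbor of $v$ with the opposite parity. By Lemma \ref{Fam}, it suffices to verify condition (2) of Theorem \ref{Criterion}. At most two circles have nonpositive curvature, so we may assume $M$ is so large that every curvature congruent to $z$ modulo $M$ is positive.

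Replacing $n$ by a $\Gamma$-translate, we may assume that $b=n(v)\equiv z\bmod M$. We may also assume that no base curvature is zero, since the congruence subgroups of $\Gamma$ are Zariski dense. Put $a=n(v')$. If $\chi^n_S(v;v')=1$, we are done. Otherwise take $g$ from Lemma \ref{Flip}, with $T$ divisible by the odd part of $M$. Put $n^*=n\circ g$, $a^*=n^*(v')$, and $b^*=n^*(v)$.

The number $a^*+b^*$ is odd and congruent to $a^*+b$ modulo $8$. So $(a^*+b^*)s_2^2=a^*+b$ for some $s_2\in1+4\Z_2$. Choose coprime $(s,t)\equiv(1,0)\bmod12T$ close to $(s_2,0)$ in $\Z_2^2$. Using the frame of $(v',v)$, set $v_2=u(s,t)-v'\in\Gamma_{v'}v$. Then $n^*(v_2)$ is congruent to $b$ modulo $M$, and has the same square class as $b$ at each prime of $S$. Propositions \ref{Node} and \ref{Edge} give
\[
\chi_S^{n^*}(v_2;v')=\chi_S^{n^*}(v';v)\,(a^*,b)_S.
\]
If $v'$ is odd, then $a^*$ and $a$ have the same square classes at $S$, and the right side is $-\chi^n_S(v';v)(a,b)_S$. If $v$ is odd, then $b^*$ and $b$ have the same square classes at $S$, and the right side is $\chi_S^{n^*}(v;v')$. In both cases it equals $-\chi^n_S(v;v')=1$. Since $(gv_2,gv')$ is a $\Gamma$-image of $(v,v')$, condition (2) holds.
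\end{proof}

\end{document}
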